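# The critical tail index of random-field Ising models with fat-tailed impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ferromagnetic Ising model on $\mathbb Z^d$, $d\ge3$, in the random field produced by independent symmetric impurities whose influence decays with distance as $r^{-\gamma}$. The impurity strengths follow the family with tail parameter $\tau<3$ that runs from the uniform law through the Gaussian to the Student-$t$ laws. For $\gamma>d+1$ we determine exactly which members of this family allow ferromagnetic order. The threshold is $\tau_c=(3\gamma-3+d)/(\gamma-1+d)$. If $\tau<\tau_c$, weak disorder preserves order at every temperature below the pure critical temperature. If $\tau\ge\tau_c$, arbitrarily weak disorder destroys order at every positive temperature. Both statements follow from moment conditions valid for general symmetric laws. On-site fields are the limiting case $\tau_c=3$.

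**Keywords:** random-field Ising model, fat tails, correlated disorder, Imry–Ma criterion.

## 1. Introduction and motivation

Imry and Ma [1] predicted that a weak random field destroys Ising order in two dimensions but not in three. The first prediction was proved by Aizenman and Wehr [2], and the second by Imbrie [3] and by Bricmont and Kupiainen [4]. Ding and Zhuang [5] later found a short proof of order. Ding, Liu and Xia [6] extended it to all temperatures below the critical temperature $T_c$ of the pure model, and above $T_c$ no field can produce order [7]. These proofs of order concern independent fields with Gaussian or sub-Gaussian tails.

Crokidakis and Duarte Queirós [8] asked what fat tails change. They simulated independent on-site fields on the cubic lattice, drawn from a family with tail parameter $\tau<3$, and found order at positive temperature for each $\tau$ they tried. Spatially correlated Gaussian fields have been studied separately, by scaling arguments and simulation [9, 10].

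We treat the two effects together, by letting each impurity act at distance $r$ with relative strength $r^{-\gamma}$. The tail then decides whether an ordered phase exists. Heuristically, an impurity of strength $M$ overturns a droplet out to the radius $R$ at which its field $MR^{-\gamma}$ balances the curvature pressure $1/R$. Thus $R\approx M^{1/(\gamma-1)}$, and the droplets cover the lattice exactly when $\mathbb E R^d=\infty$. The same $1/R$ threshold is known for deterministic fields [11], and the same moment governs Boolean percolation [12]. We prove that this picture gives the correct critical tail index for $\gamma>d+1$. The result contains the order theorem of [6] and, for small widths, the order observed in [8].

The argument of [5] meets two obstacles here. The law of a correlated field is not invariant under local sign changes, and a contour can reach distant large droplets through thin, cheap tubes. The new step is a surgery that moves a contour away from the droplets at all scales while creating only a small proportion of new boundary.

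Other ingredients are borrowed. Reversing the field together with the spins, and bounding the resulting free-energy change by concentration, is due to [5]. The coarse-graining of contours is that of [13, 14]. The use of random-cluster blocks to reach $T_c$ follows [6]. Rare defects are grouped into islands as in Gács [15], and the growth inequality in the surgery is the density argument of minimal surface theory. The proof of uniqueness uses convexity as in [2].

## 2. Model and Main Results

Write $|x|$ for the supremum norm and $Q(x,r)=\{y\in\mathbb Z^d:|y-x|\le r\}$. For spins $S_x=\pm1$ at temperature $T=1/\beta$, consider

$$
\mathcal H=-\sum_{\langle x,y\rangle}S_xS_y-\sum_xh_xS_x,\qquad h_x=h[\xi]_x=\sigma\sum_yK(x-y)\,\xi_y. \tag{1}
$$

The $\xi_y$ are independent copies of a symmetric variable $\xi$, and $\sigma>0$ is the width. The family of [8] has density

$$
P_\tau(\xi)\propto\Big[1-\frac{1-\tau}{3-\tau}\,\xi^2\Big]_+^{1/(1-\tau)},\qquad \tau<3. \tag{2}
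$$

It is compactly supported for $\tau<1$ and Gaussian in the limit $\tau=1$. For $\tau>1$, its moment of order $a>0$ is finite exactly when $a<\alpha=(3-\tau)/(\tau-1)$. The model of [8] is $K=\delta_0$.

Let $\langle\cdot\rangle^\pm_h$ be the maximal and minimal Gibbs states, and put $m(T,\sigma)=\mathbb E\langle S_0\rangle_h^+$. By symmetry and the FKG inequality, $m\ge0$, and $m=0$ exactly when the Gibbs state is almost surely unique.

**Theorem 1 (order).** *Let $d\ge3$, $\gamma>d+1$ and $|K(x)|\le(1+|x|)^{-\gamma}$. Suppose that $\mathbb E|\xi|^a<\infty$ for some $a>d/(\gamma-1)$. For every $T_1<T_c$ there is $\sigma_0>0$ such that $m(T,\sigma)>0$ for all $0<T\le T_1$ and $\sigma\le\sigma_0$.*

**Theorem 2 (no order).** *Let $d\ge1$, $\gamma>1$ and $K(x)\ge c(1+|x|)^{-\gamma}$ for some $c>0$. Suppose that the series in (1) converges almost surely and that $\mathbb E|\xi|^{d/(\gamma-1)}=\infty$. Then $m(T,\sigma)=0$ for all $T>0$ and $\sigma>0$.*

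**Corollary.** *Let $d\ge3$, and let $\xi$ have density (2).*

*(i) Let $K(x)=(1+|x|)^{-\gamma}$ with $\gamma>d+1$. The field exists exactly when $\tau<(3\gamma+d)/(\gamma+d)$. In that range, order occurs for some $T,\sigma>0$ if and only if*

$$
\tau<\tau_c=\frac{3\gamma-3+d}{\gamma-1+d},
$$

*and it then occurs for every $T<T_c$ once $\sigma$ is small.*

*(ii) If $K=\delta_0$, or if $K$ decays faster than every power, order occurs for every $\tau<3$ and $T<T_c$ once $\sigma$ is small.*

*Proof.* Put $\alpha=\infty$ for $\tau\le1$. If $\alpha>d/\gamma$, choose $a\in(d/\gamma,\min(\alpha,1))$. Then $\sum_y|K(y)|^a\,\mathbb E|\xi|^a<\infty$, so the series converges absolutely. Otherwise its terms do not tend to zero, by Borel–Cantelli. The condition $\tau<\tau_c$ is $\alpha>d/(\gamma-1)$, so the theorems give (i). For (ii), take $\gamma$ large in Theorem 1 and absorb a constant into $\sigma$. ∎

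On the cubic lattice $\tau_c=3\gamma/(\gamma+2)$. For example, $r^{-6}$ impurities give $\tau_c=9/4$.

## 3. Rigorous Analysis

We treat the two sides of the threshold separately.

### 3.1 Ordered case: $\tau<\tau_c$

We prove Theorem 1. Since $d/(\gamma-1)<1$, we may assume $a<1$. Constants $c,C$ depend only on $d,\gamma,a$, while $c_b,C_b$ may also depend on a block size $b$. The parameters $p_0$, $b$, $L_0$ and $\sigma_0$ are chosen in this order.

#### 3.1.1 Blocks and phase labels

Let $\nu$ be the Edwards–Sokal measure [16] of the pure plus state. Under $\nu$, the spins $S$ follow the plus state. Given $S$, each edge with equal end spins is open with probability $1-e^{-2\beta}$, independently, and all other edges are closed. The edge configuration $\omega$ has the wired FK–Ising law, and infinite clusters have spin $+$. Conditional laws in finite regions are proportional to

$$
\prod_{e=xy}\Big[e^{-2\beta}\mathbf 1_{\omega_e=0}+(1-e^{-2\beta})\mathbf 1_{\omega_e=1,\ S_x=S_y}\Big]. \tag{3}
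$$

Fix a finite box $\Lambda$, write $h\cdot S=\sum_{x\in\Lambda}h_xS_x$, and set

$$
F(h)=\beta^{-1}\log\nu(e^{\beta h\cdot S}),\qquad d\nu_h=e^{\beta(h\cdot S-F(h))}\,d\nu .
$$

All estimates will be uniform in $\Lambda$.

Divide the lattice into cells $\mathcal C_i=bi+\{0,\dots,b-1\}^d$ with indices $i\in\mathbb Z^d$. Two indices are *neighbours* if $|i-j|=1$, and connectedness of index sets refers to this relation. For an index set $A$, let $\hat A$ be the union of its cells, and let $\partial A$ be the set of indices outside $A$ with a neighbour in $A$.

Call $j$ *sound* if the restriction of $\omega$ to $Q(bj,b)$ has a cluster that touches all faces and contains every open path of diameter at least $b$ in that box. Call $Q(bj,2b)$ the *window* of $j$. We use the following theorem of Pisztora and Bodineau [17, 18], as recorded in [19, Section 3.1] and [6]. For $d\ge3$ and $T<T_c$, under the FK–Ising measure in the window with any boundary condition, $j$ is unsound with probability at most $e^{-c(\beta)b}$, where $c(\beta)>0$.

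Consequently, given $p_0>0$, there is a finite set of block sizes such that for each $\beta\ge1/T_1$ one of them satisfies

$$
\text{Prob}(j\text{ unsound})\le p_0e^{-\beta}\quad\text{for every boundary condition on the window.} \tag{4}
$$

Indeed, $b=1$ works for large $\beta$, because each edge is closed with conditional probability at most $2e^{-2\beta}$. The remaining compact interval is covered using continuity in $\beta$ of the finitely many probabilities involved. It therefore suffices to find $\sigma_0$ for a fixed $b$, uniformly over those $\beta$ for which (4) holds.

Call $i$ *good* if all indices of $Q(i,2)$ are sound. The crossing clusters of these boxes are then connected to each other, and we let $u(i)$ be their spin. Put $u(i)=0$ if $i$ is not good. Neighbouring good indices have the same label. An open path of diameter $b$ starting in $\mathcal C_i$ lies in some $Q(bj,b)$ with $|j-i|\le1$. Hence

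$$
\text{if $i$ is good, every open path from $\mathcal C_i$ of diameter at least $b$ has spin $u(i)$.} \tag{5}
$$

For small $p_0$, (4) and the standard Peierls estimate give an infinite component of good indices whose complement has only finite components. Its label is $+$. So all components of $\{u\ne+\}$ are finite, almost surely under $\nu$ and hence under $\nu_h$.

We will also use the isoperimetric inequality in a cube $Q$: for $A\subset Q$,

$$
|Q\cap\partial A|\ge c\min(|A|,|Q\setminus A|)^{(d-1)/d}. \tag{6}
$$

#### 3.1.2 Islands of strong impurities

Put $\delta=(a(\gamma-1)-d)/2$. Fix $\kappa\in(0,1/4)$ so small that

$$
d-a[(1-4\kappa)(\gamma-1)-\kappa]\le-\delta,\qquad 8d\kappa+4\kappa\delta<\delta,
$$

and let $\theta=\kappa/8$. Starting from a large integer $L_0$, define

$$
\lambda_k=\lfloor L_k^\kappa\rfloor,\quad s_k=\lambda_kL_k,\quad\rho_k=\lambda_k^2L_k,\quad L_{k+1}=\lambda_k^4L_k,\quad\eta=\sum_{k\ge0}\lambda_k^{-1/4}.
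$$

Then $\eta\to0$ as $L_0\to\infty$, and $(2\rho_k)^\theta\le\lambda_k^{1/4}$ for large $L_0$. Set

$$
M_i=\sigma\sum_{y\in\mathcal C_i}|\xi_y|,\qquad W(i)=\sum_jM_j(1+|i-j|)^{1-\gamma}.
$$

Since $|x-y|\ge|i-j|$ for $x\in\mathcal C_i$ and $y\in\mathcal C_j$, we have $|h_x|\le W(i)$ on $\mathcal C_i$.

**Lemma 1.** *For large $L_0$ and then small $\sigma$, there is almost surely a family of centres $z$, each with a level $k\ge0$, determined by $(|\xi_y|)$, such that:*

*(a) distinct centres of level $k$ are more than $2L_{k+1}$ apart;*

*(b) $W\le\eta$ outside the union of the cores $Q(z,10L_k)$;*

*(c) each index is within $2L_{k+1}$ of a centre of level $k$ for only finitely many $k$.*

*The event $\mathcal O$ that the origin is within $2L_{k+1}$ of no centre of level $k$, for any $k$, has probability tending to one as $L_0\to\infty$.*

*Proof.* Let $w_k=L_{k-1}^{\gamma-1}/\lambda_k$, with $L_{-1}=1$. Call $i\in L_k\mathbb Z^d$ *$k$-bad* if either

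- $\sum_{j\in Q(i,2L_k)}M_j>w_k$, or
- $k\ge1$ and $Q(i,3L_k)$ contains two $(k-1)$-bad points more than $8L_{k-1}$ apart.

This event depends only on the $M_j$ in $Q(i,4L_k)$. Let $\pi_k$ be its probability.

By Markov's inequality and subadditivity of $t\mapsto t^a$, the first alternative has probability at most $(5bL_k)^d\sigma^a\mathbb E|\xi|^aw_k^{-a}$. For $k\ge1$ we have $w_k\ge L_k^{(1-4\kappa)(\gamma-1)-\kappa}$. So for small $\sigma$ this probability is at most $L_k^{-\delta}/2$ for every $k\ge0$. By independence,

$$
\pi_k\le\tfrac12L_k^{-\delta}+(7\lambda_{k-1}^4)^{2d}\pi_{k-1}^2,
$$

and induction gives $\pi_k\le L_k^{-\delta}$. A given index therefore has a $k$-bad point within distance $2L_{k+1}$ with probability at most $5^dL_k^{-\delta/2}$. Centres of level $k$ will be $k$-bad, so this proves (c) and the claim about $\mathcal O$.

Call a $k$-bad point $i$ *terminal* if no $(k+1)$-bad point lies within $L_{k+1}$ of it. The nearest point of $L_{k+1}\mathbb Z^d$ is then not $(k+1)$-bad. Hence every $k$-bad point within $2L_{k+1}$ of $i$ is within $8L_k$ of it. The terminal points thus form groups of diameter at most $8L_k$, more than $2L_{k+1}$ apart. Take the lexicographically first point of each group as a centre of level $k$. This gives (a).

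Suppose that $\sum_{j\in Q(i,L_k)}M_j>w_k$ for some $k$. There is then a $k$-bad point within $L_k$ of $i$. If it is not terminal, move to a $(k+1)$-bad point within $L_{k+1}$ of it, and continue. By Borel–Cantelli this stops, at a terminal point of some level $l$ within $2L_l$ of $i$. So $i$ lies in a core. Outside the cores we therefore have $W(i)\le\sum_kw_kL_{k-1}^{1-\gamma}\le\eta$. ∎

The *halo* of a centre $z$ of level $k$ is $Q_z=Q(z,\rho_k)$. We need surfaces that never cut through a halo of lower level. Let $D_k$ be the path pseudometric on indices in which a step between neighbours has length $0$ if it lies inside some $Q(z,\rho_l+1)$ with $z$ of level $l<k$, and length $1$ otherwise.

**Lemma 2.** $\tfrac12|i-j|-L_k\le D_k(i,j)\le|i-j|$.

*Proof.* The upper bound is clear. We show that $D_k(i,j)\ge a_k|i-j|-L_k$, where $a_0=1$ and $a_{k+1}=a_k-4\lambda_k^{-2}$. For large $L_0$, all $a_k\ge1/2$.

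Take a $D_{k+1}$-geodesic from $i$ to $j$. We may assume that it visits each level-$k$ cube $Q(z,\rho_k+1)$ in at most one stretch. Suppose that it visits $p$ such cubes. Removing these stretches leaves $p+1$ pieces. Let $R$ be the sum of their end-to-end distances. By Lemma 1(a),

$$
p\le1+R/L_{k+1},\qquad |i-j|\le R+3p\rho_k\le(1+3\lambda_k^{-2})R+3\rho_k.
$$

Applying the induction hypothesis to each piece gives

$$
D_{k+1}(i,j)\ge a_kR-(p+1)L_k\ge(a_k-\lambda_k^{-4})R-2L_k\ge a_{k+1}|i-j|-L_{k+1}.\qquad∎
$$

For a centre $z$ of level $k$ and an integer $t\ge0$, let $\Omega_z(t)=\{i:D_k(z,i)\le t\}$. These sets have three properties:

- **(Ω1)** $Q(z,t)\subset\Omega_z(t)\subset Q(z,2t+2L_k)$.
- **(Ω2)** $\partial\Omega_z(t)\subset\Omega_z(t+1)\setminus\Omega_z(t)$, so these boundaries are disjoint.
- **(Ω3)** A halo of lower level either lies in $\Omega_z(t)$ or is disjoint from $\Omega_z(t)\cup\partial\Omega_z(t)$.

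#### 3.1.3 Reversing impurities

By (Ω1) and (Ω2), some $t\in[11L_k,12L_k]$ satisfies $|\partial\Omega_z(t)|\le CL_k^{d-1}$. For the first such $t$, call $\Omega_z(t)$ the *unit* of $z$. It contains the core of $z$ together with the core's neighbours, and it lies in $Q(z,s_k)$.

By Lemma 1 and (Ω3), units are nested or disjoint, and each index lies in finitely many. The maximal units and the remaining single indices therefore partition $\mathbb Z^d$ into *parts*. Each part has a representative: the centre of the unit, or the single index. By Lemma 1(b), $W\le\eta$ on every singleton part, and on $\partial A$ whenever $A$ is a union of parts.

For a finite index set $A$, let $h^A$ and $\xi^A$ be $h$ and $\xi$ with signs reversed on $\hat A$.

**Lemma 3.** *If $A$ is a finite union of parts, then, whatever the signs of the $\xi_y$,*

$$
\big|F(h[\xi^A])-F(h[\xi]^A)\big|\le C_b\,\eta\,|\partial A|. \tag{7}
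$$

*Reversing $\xi$ on one part changes $F(h[\xi])$ by at most $C_bL_k^{d-1}$ for a unit of level $k$, and by at most $C\eta$ for a singleton.*

*Proof.* We have $|F(h)-F(h')|\le\sum_x|h_x-h'_x|$. So the left side of (7) is at most

$$
2b^d\sum_jM_j\sum_{i:\ \mathbf 1_A(i)\ne\mathbf 1_A(j)}(1+|i-j|)^{-\gamma}.
$$

Fix $j$. Join it to each $i$ with $|i-j|=s$ by the path $j+\lfloor t(i-j)/s\rfloor$, $t=0,\dots,s$. If $i$ and $j$ lie on opposite sides of $A$, this path meets $\partial A$.

An index $w$ with $|w-j|=r\ge1$ lies on at most $C(s/r)^{d-1}$ of the paths of length $s\ge r$. The total weight of the paths through $w$ is therefore at most

$$
C\sum_{s\ge r}(s/r)^{d-1}s^{-\gamma}\le C(1+r)^{1-\gamma}.
$$

The last bound also holds for $w=j$. Summing over $j$ gives $C_b\sum_{w\in\partial A}W(w)$, which proves (7).

Reversing the spins in $\hat A$ changes the pure energy by at most $C_b|\partial A|$, so $|F(h^A)-F(h)|\le C_b|\partial A|$. Together with (7), this gives the bound for a unit. For a singleton $i$, the change is at most $2\|K\|_1M_i\le C\eta$. ∎

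#### 3.1.4 Surgery on contours

A *contour* is a pair $(v,N)$ of the following kind. The function $v:\mathbb Z^d\to\{+,0,-\}$ equals $+$ outside a finite set, satisfies $v(0)\ne+$, and never takes opposite signs at neighbours. The set $N$ of *marks* is a subset of $\Gamma=\{v=0\}$. The *size* of the contour is $n=|\Gamma|\ge1$.

The contour *occurs* if every $i\in\Gamma\setminus N$ has $u(i)=0$, and every neighbour $j\notin\Gamma$ of such an $i$ has $u(j)=v(j)$. It is *admissible* if:

- **(A1)** $v$ is constant and nonzero on $Q(z,s_k)$ for every centre $z$ of level $k$;
- **(A2)** $|N|\le\eta n$;
- **(A3)** $\Gamma\cup\{0\}$ is spanned by a tree whose edges $ij$ satisfy $\sum|i-j|^\theta\le3n$.

**Proposition 4.** *On $\mathcal O$, almost surely, $u(0)\ne+$ implies that an admissible contour occurs.*

*Proof. Step 1: a first contour.* We use the following fact [20, Lemma 2]. Given a connected set and a component of its complement, the indices of that component which neighbour the set form a connected set.

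Let $G$ be the finite component of $\{u\ne+\}$ containing $0$, and let $O$ be the infinite component of its complement. The indices of $G$ that neighbour $O$ form a connected set. They have $u=0$, since each neighbours an index with label $+$. Let $\Gamma\subset G$ be the component of $\{u=0\}$ containing them.

In each component of $\Gamma^c$, the neighbours of $\Gamma$ are good and connected, so they share a label. Let $v$ equal this label on the whole component, and let $v=0$ on $\Gamma$. Then $v=+$ on $O$. If $0\notin\Gamma$, a path in $G$ from $0$ to $\Gamma$ shows that $v(0)=-$. So $(v,\emptyset)$ is a contour that occurs, and $\Gamma$ is connected.

*Step 2: one cut.* Let $(v,N)$ be any contour that occurs, and let $z$ be a centre of level $k$. Drop the subscript $k$. Choose a sign $\epsilon$ such that $v=-\epsilon$ on at most half of $Q_z$. For integers $t\in[s,\rho/4]$, put

$$
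N_t=\{i\in\partial\Omega_z(t):v(i)\ne\epsilon\},\qquad
v_t=\begin{cases}\epsilon&\text{on }\Omega_z(t),\\0&\text{on }N_t,\\v&\text{elsewhere.}\end{cases}
$$

The changes take place inside $Q_z$, and $v_t$ never takes opposite signs at neighbours. Let $g_t$ be the number of zeros of $v_t$ in $Q_z$. We claim that some $t$ satisfies

$$
|N_t|\le\lambda^{-1/2}g_t. \tag{8}
$$

Let $f_t$ be the number of $i\in Q_z\setminus\Omega_z(t)$ with $v(i)\ne\epsilon$. Then $f_t=g_t+|Q_z\cap\{v_t=-\epsilon\}|$. Applying (6) to $Q_z\cap\{v_t=-\epsilon\}$ gives $g_t\ge cf_t^{(d-1)/d}$. Also $f_t-f_{t+1}\ge|N_t|$, by (Ω2).

Suppose that (8) fails for every $t$. Then $f_t\ge1$, and concavity gives

$$
f_t^{1/d}-f_{t+1}^{1/d}\ge\frac{f_t-f_{t+1}}{d\,f_t^{(d-1)/d}}\ge c\lambda^{-1/2}.
$$

For $s\le t\le2s$, summing up to $\rho/4$ yields $f_t^{1/d}\ge c\lambda^{-1/2}\rho=c\lambda^{1/2}s$. Hence $|N_t|\ge c\lambda^{(d-2)/2}s^{d-1}$ for all these $t$. But these $N_t$ are disjoint subsets of a cube of volume $Cs^d$. This is impossible for large $\lambda$, which proves the claim.

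The *cut at $z$* replaces $(v,N)$ by $(v_t,(N\setminus\Omega_z(t))\cup N_t)$, for a $t$ satisfying (8). On $\mathcal O$ the origin lies in no halo, so the result is a contour. It still occurs. Indeed, a zero that remains unmarked has no neighbour in $\Omega_z(t)$, so each of its neighbours keeps its value or becomes zero. If $v$ is constant and nonzero on $Q_z$, the cut changes nothing.

*Step 3: all cuts.* Starting from the contour of Step 1, cut at all centres in order of increasing level. After level $k$, the set $\{v\ne+\}$ lies in $Q(0,R+4\rho_k)$, with $R$ independent of $k$. On $\mathcal O$, halos of level $k+1$ are at distance at least $L_{k+2}$ from the origin. So only finitely many cuts change anything.

By Lemma 1(a) and (Ω3), a later cut either leaves an earlier halo untouched or overwrites all of it with one sign. This gives (A1). It also shows that (8) remains true at the end, for every halo that was never overwritten. Halos of equal level are disjoint, so at most $\lambda_k^{-1/2}n$ marks of level $k$ survive. This gives (A2).

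For (A3), we maintain a connected graph on $\Gamma$, starting with its neighbour edges. At a cut, delete the vertices in $\Omega_z(t)$. If $N_t\ne\emptyset$, then (8) provides an old zero in $Q_z\setminus(\Omega_z(t)\cup N_t)$. Join every index of $N_t$ to it by a *jump*.

Every earlier jump has both ends in an earlier halo, so it cannot cross the boundary of $\Omega_z(t)$. Each old edge leaving $\Omega_z(t)$ therefore ends in $N_t$, and the graph stays connected. The surviving jumps contribute at most

$$
\sum_k\lambda_k^{-1/2}n\,(2\rho_k)^\theta\le\eta n\le n
$$

to the sum in (A3). The neighbour edges of a spanning tree contribute at most $n$.

Finally, let $r$ be the distance from $0$ to $\Gamma$. If $r\ge1$, then $v=-$ on $Q(0,r-1)$, and every line parallel to the first axis through this cube meets $\Gamma$. Hence $r\le n$, and attaching the origin costs at most $n$. ∎

Property (A3) controls the entropy. Since $|i-j|^\theta$ is a metric, a walk around the tree orders any $p$ points of $\Gamma$ so that $\sum_{l=1}^p|i_l-i_{l-1}|^\theta\le6n$, with $i_0=0$. For $0<t\le1$, the number of such sequences is at most

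$$
e^{6nt}\Big(\sum_ie^{-t|i|^\theta}\Big)^p\le e^{6nt}(C/t)^{pd/\theta}.
$$

Thus, over all admissible contours of size $n$,

$$
\#\{\text{possible subsets of }\Gamma\text{ with at most }Cnt\text{ points}\}\le\exp\big(C'nt\log(e/t)\big). \tag{9}
$$

A contour is determined by $\Gamma$, $N$ and the values of $v$ on $\partial\Gamma$. Taking $t=1$, there are at most $e^{C_0n}$ admissible contours of size $n$, where $C_0$ depends only on $d,\gamma,a$.

#### 3.1.5 The free-energy cost

**Proposition 5.** *With probability tending to one as $L_0\to\infty$, uniformly in $\Lambda$, $\beta$ and the $\sigma$ allowed by Lemma 1, every admissible contour satisfies*

$$
F(h^A)-F(h)\le C_b\,\eta^{1/4}n,\qquad A=\{v=-\}.
$$

*Proof.* Condition on $(|\xi_y|)$. This fixes the parts and the admissible contours. For a finite index set $Y$, let $\Phi(Y)$ be the value of $F(h[\xi])$ after reversing $\xi$ on all parts whose representatives lie in $Y$. By (A1), $A$ is a union of parts, and $\partial A\subset\Gamma$. By (7), it suffices to bound $\Phi(A)-\Phi(\emptyset)$.

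Multiplying $\xi$ on each part by an independent uniform sign preserves its law. Condition on everything except the signs of the parts represented in $Y\triangle Y'$. Reversing all these signs negates $\Phi(Y)-\Phi(Y')$, so this difference has mean zero. The bounded-differences inequality gives

$$
\mathbb P\big(|\Phi(Y)-\Phi(Y')|>t\big)\le2e^{-ct^2/V}, \tag{10}
$$

where $V$ is the sum, over these parts, of the squares of the bounds in Lemma 3.

Let $A_\ell$ be the union of the dyadic cubes of side $r=2^\ell$ that are more than half filled by $A$. Then $A_0=A$, and $A_\ell=\emptyset$ for large $\ell$. For $\ell\ge1$, call a dyadic cube of side $r$ *mixed* if it meets both $A_{\ell-1}$ and its complement. The sets $A_{\ell-1}$ and $A_\ell$ differ only on mixed cubes.

Both $A$ and $A^c$ fill at least a fraction $2^{-d-1}$ of a mixed cube. By (6), the cube contains at least $cr^{d-1}$ points of $\Gamma$. So there are at most $Cnr^{1-d}$ mixed cubes of side $r$, and there are none unless $r^{d-1}\le Cn$.

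The pair $(A_{\ell-1},A_\ell)$ is determined by the mixed cubes of sides at least $r$, together with the pattern of subcubes in each. Specify each mixed cube by one of its points in $\Gamma$, and apply (9) at each scale. For contours of size $n$, this leaves at most $\exp(C\ell nr^{1-d})$ possible pairs.

By (A1), a mixed cube contains no centre with $s_k\ge r$. If $s_k<r$, it contains at most $C(r/s_k)^d$ centres of level $k$. Since $d\ge3$ and $s_k^\theta\le\lambda_k$,

$$
L_k^{2d-2}(r/s_k)^d=r^{2d-2}\lambda_k^{2-2d}(s_k/r)^{d-2}\le\lambda_k^{-3}r^{2d-2-\theta}.
$$

The singletons in the cube contribute at most $C\eta^2r^d$ to $V$. So each mixed cube contributes at most $C_b\eta r^{2d-2-\theta}$, and every possible pair has $V\le C_b\eta nr^{d-1-\theta}$.

Take $t=\eta^{1/4}nr^{-\theta/4}$ in (10). The exponent is then at least $c_b\eta^{-1/2}nr^{1-d+\theta/2}$. For small $\eta$ this is at least twice the entropy $C\ell nr^{1-d}$. Since $r^{d-1}\le Cn$, the probability that some pair, for some $n$ and $\ell$, exceeds its threshold is at most

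$$
\sum_{n\ge1}C\log(2n)\exp\big(-c_b\eta^{-1/2}n^{\theta/(2d-2)}\big).
$$

This tends to zero with $\eta$. Outside this event, summing over $\ell$ gives $|\Phi(A)-\Phi(\emptyset)|\le C\eta^{1/4}n$. ∎

#### 3.1.6 The Peierls estimate

**Proposition 6.** *Let $c_1=1/(2\cdot25^d)$. For an admissible contour of size $n$, with $A=\{v=-\}$,*

$$
\nu_h(\text{it occurs})\le2^n(p_0e^{-\beta})^{c_1n}\exp\big(\beta[C_b\eta n+F(h^A)-F(h)]\big).
$$

*Proof.* Let $\Gamma^+$ be the set of indices within distance $2$ of $\Gamma$. By (A1) it avoids the cores, so

$$
\sum_{x\in\hat\Gamma^+}|h_x|\le C_b\eta n. \tag{11}
$$

*Closing edges.* In each configuration where the contour occurs, close all edges with an end in $\hat N$. Let $E_1$ be the set of resulting configurations. Given the spins, edges are independent and each is closed with probability at least $e^{-2\beta}$. By (A2),

$$
\nu_h(\text{it occurs})\le e^{\beta C_b\eta n}\,\nu_h(E_1).
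$$

Configurations in $E_1$ have two properties.

(i) *An open path from $\hat\Gamma$ to a cell $\mathcal C_j$ with $j\notin\Gamma^+$ has spin $v(j)$.*

At its last exit from $\hat\Gamma$, the path passes from an unmarked cell to a neighbouring cell $\mathcal C_i$. In the original configuration $u(i)=v(i)$. The rest of the path has diameter at least $b$ and avoids $\hat\Gamma$. So $v(j)=v(i)$, and (5) gives (i).

(ii) *At least $c_1n$ indices of $\Gamma$ are unsound and have disjoint windows contained in $\hat\Gamma$.*

For small $\eta$, at least $n/2$ indices $i\in\Gamma$ are at distance more than $4$ from $N$. In the original configuration, each is within distance $2$ of an unsound index $j$. The cube $Q(j,2)$ is connected, contains $i$, avoids $N$, and has $u=0$ throughout. By the definition of occurrence, it lies in $\Gamma\setminus N$. So the window of $j$ lies in $\hat\Gamma$ and is unaffected by the closing. There are at least $n/(2\cdot5^d)$ such $j$, and those in a most frequent residue class modulo $5$ give (ii).

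*Reversing clusters.* Now reverse the spin of every cluster that meets $\hat A\setminus\hat\Gamma^+$. Such a cluster contains no site outside $\hat\Gamma^+$ at which $v=+$. Otherwise it would meet $\hat\Gamma$, and (i) would give it both spins. These clusters therefore lie in the finite set $\hat A\cup\hat\Gamma^+$.

The reversed set depends only on $\omega$, so by (3) the map is injective and preserves $\nu$. Outside $\hat\Gamma^+$ it multiplies the spins by $v$. Its image lies in the event $E_2$ on which (ii) holds together with

(i′) *every open path from $\hat\Gamma$ to the complement of $\hat\Gamma^+$ ends at a plus spin.*

Let $h'$ equal $h^A$ outside $\hat\Gamma^+$ and zero inside. By (11),

$$
\nu(\mathbf 1_{E_1}e^{\beta h\cdot S})\le e^{\beta C_b\eta n}\,\nu(\mathbf 1_{E_2}e^{\beta h'\cdot S}).
$$

*Resampling.* Condition on the spins outside $\hat\Gamma^+$ and on all edges that do not have both ends in $\hat\Gamma$. This determines $h'\cdot S$ and whether (i′) holds.

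When (i′) holds, no choice of the remaining edges can join two conditioned spins of opposite sign. Summing (3) over the spins in $\hat\Gamma^+$ then shows that these edges follow an FK–Ising measure with some boundary condition. By the Markov property and (4), the conditional probability of (ii) is at most $2^n(p_0e^{-\beta})^{c_1n}$.

Finally, $\nu(e^{\beta h'\cdot S})=e^{\beta F(h')}$, and $F(h')\le F(h^A)+C_b\eta n$ by (11). Dividing by $e^{\beta F(h)}$ completes the proof. ∎

*Proof of Theorem 1.* Choose $p_0$ small enough for Section 3.1.1 and such that $2e^{C_0}p_0^{c_1}\le e^{-2}$. Choose $b$ by (4). Take $L_0$ so large that the terms $C_b\eta$ and $C_b\eta^{1/4}$ in Propositions 6 and 5 sum to at most $c_1$, and that $\mathcal O$ and the event of Proposition 5 hold together with probability at least $19/20$. Choose $\sigma_0$ by Lemma 1. Propositions 4–6 then give, for every $\Lambda$,

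$$
\mathbb E\,\nu_h(u(0)\ne+)\le\frac1{20}+\sum_{n\ge1}e^{-2n}<\frac14. \tag{12}
$$

Let $\chi(S)$ be the conditional probability that $u(0)=+$ given the spins. It is a local function, it does not depend on $h$, and $\chi(S)+\chi(-S)\le1$.

Suppose that $m=0$. The spin marginal of $\nu_h$ satisfies the Gibbs equations for $h$ inside $\Lambda$. As $\Lambda\uparrow\mathbb Z^d$, it therefore converges almost surely to the unique Gibbs state. By (12), $\mathbb E\langle\chi(S)\rangle_h\ge3/4$. By uniqueness and the symmetry $h\mapsto-h$, also $\mathbb E\langle\chi(-S)\rangle_h\ge3/4$. This contradicts $\chi(S)+\chi(-S)\le1$. ∎

### 3.2 Disordered case: $\tau\ge\tau_c$

*Proof of Theorem 2.* Constants now depend only on $d$, $\gamma$ and $K$. Fix $B>0$ and set

$$
\mathcal N_n=\sum_{|y|\le n}\mathbf 1\{\xi_y>B|y|^{\gamma-1}\}.
$$

The moment hypothesis and symmetry give $\mathbb E\mathcal N_n\to\infty$. Since $\operatorname{Var}\mathcal N_n\le\mathbb E\mathcal N_n$, we have $\mathcal N_n/\mathbb E\mathcal N_n\to1$ in $L^2$. Hence

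$$
\frac{\mathbb E[\mathcal N_n\langle S_0\rangle^-_h]}{\mathbb E\mathcal N_n}\longrightarrow-m. \tag{13}
$$

When $\xi_0>0$, let $R$ be the largest integer in $[0,n]$ with $BR^{\gamma-1}<\xi_0$, and put $Q=Q(0,R)$. When $\xi_0\le0$, put $Q=\emptyset$. Translation invariance gives

$$
\mathbb E[\mathcal N_n\langle S_0\rangle^-_h]=\mathbb E\sum_{x\in Q}\langle S_x\rangle^-_h,\qquad\mathbb E\mathcal N_n=\mathbb E|Q|. \tag{14}
$$

Condition on $\xi_0$, with $R\ge1$. Let $\tilde h$ be the field obtained by replacing $\xi_0$ with an independent copy $\tilde\xi_0$. If $\tilde\xi_0\le\xi_0/2$, then $h\ge\tilde h+\varepsilon$ on $Q$, where $\varepsilon=c\sigma B/R$.

Let $P^\pm(g)$ be $\beta^{-1}$ times the logarithm of the partition function in $Q$, with field $g$ and $\pm$ boundary condition. These functions are convex, and $|P^+-P^-|\le CR^{d-1}$. Monotonicity in the field and the boundary condition, combined with convexity, gives

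$$
\begin{aligned}
\varepsilon\sum_{x\in Q}\langle S_x\rangle_h^-
&\ge P^-(\tilde h+\varepsilon)-P^-(\tilde h)\\
&\ge P^+(\tilde h+\varepsilon)-P^+(\tilde h)-CR^{d-1}\\
&\ge\varepsilon\sum_{x\in Q}\langle S_x\rangle^+_{\tilde h}-CR^{d-1}.
\end{aligned}
$$

The field $\tilde h$ has the law of $h$ and is independent of $\xi_0$. Therefore

$$
\frac1{|Q|}\,\mathbb E\Big[\sum_{x\in Q}\langle S_x\rangle_h^-\,\Big|\,\xi_0\Big]\ge m-\frac C{\sigma B}-2\,\mathbb P\big(\xi>\tfrac12BR^{\gamma-1}\big).
$$

The last term vanishes as $R\to\infty$. Bounded values of $R$ contribute a bounded amount to (14), while $\mathbb E\mathcal N_n\to\infty$. So (13) yields $-m\ge m-C/(\sigma B)$. Letting $B\to\infty$ gives $m=0$. ∎

## 4. Remarks and Outlook

For impurities with decay exponent $\gamma>d+1$, we have shown that the family (2) has a sharp critical tail index, and that the critical member is itself disordered. Below this index, weak disorder preserves order over the whole temperature range of the pure ferromagnet. At or above it, order is absent for every width and in every dimension. For on-site fields the threshold moves to the end of the family, $\tau_c=3$. The value $\tau\approx2$ at which the fitted critical line of [8] ends is thus specific to the width $1.2$ used there, and is not a threshold for weak disorder.

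Several questions remain open.

- The proof of order needs $\gamma>d+1$, so that $W$ is finite. We expect the same threshold for $1+d/2<\gamma\le d+1$, but there we prove only the absence of order.
- For general laws, we do not decide the case in which the moment of order $d/(\gamma-1)$ is finite and all higher moments are infinite. This case does not arise in the family (2).
- We give no numerical value for $\sigma_0$. The particular widths simulated in [8], and the continuity of the transition reported there, are not addressed.
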